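\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ego}{\underset{\sim}{\bA}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Full dualizability in congruence-modular varieties]{Full dualizability is decidable in congruence-modular varieties}
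\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fully dualizable finite algebras in congruence-modular varieties. Such an algebra is fully dualizable if and only if it has a cube term, the finite members of its quasivariety satisfy
$[\alpha,\alpha]\wedge[\beta,\beta]\le[\alpha,\beta]\le[\alpha,\alpha]\vee[\beta,\beta]$,
and these members are closed under a simple fibre product construction. No assumption on residual size is made. In finite signature the criterion is decidable. We also show that a dualizable algebra in such a variety is fully dualizable exactly when its subalgebras satisfy one commutator implication. A nilpotent expanded group of order $12$ is dualizable and violates this implication, which answers a question of Bentz, Gillibert and Sequeira.
\end{abstract}

\maketitle

\section{Introduction}

A natural duality represents each algebra in the quasivariety generated by a finite algebra $\bA$ as an algebra of continuous, structure preserving maps into a discrete structure on $A$, called an alter ego. The duality is full if the representation also works in the opposite direction. It is then a dual equivalence of categories, like the dualities of Stone and Priestley. Two basic questions of the theory \cite{CD98} are which finite algebras admit a full duality, and when a duality can be upgraded to a full one.

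Both are settled for congruence-distributive varieties. There a finite algebra is dualizable exactly when it has a near-unanimity term \cite{DHM}, and it is then strongly, and so fully, dualizable \cite{CD98}. In general an upgrade need not exist, as Hyndman and Willard showed with a unary algebra \cite{HW}.

For congruence-modular varieties the published results are partial. Moore proved that a dualizable algebra must have a cube term \cite{Moore}. Kearnes and Szendrei gave a sufficient condition for dualizability, the split centralizer condition, which forces the variety to be residually small \cite{KS}. Bentz and Mayr showed that non-Abelian supernilpotent algebras are not dualizable, but found a dualizable nilpotent algebra in a residually large variety \cite{BM}. Finite Abelian algebras are dualizable \cite{Gil,KS}. Bentz, Gillibert and Sequeira proved that they are fully dualizable, and asked whether every dualizable nilpotent algebra is \cite[Problem~2]{BGS}.

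In this article we answer both basic questions for all congruence-modular varieties. We write $\theta'$ for $[\theta,\theta]$ and consider two conditions on the congruences of an algebra:
\begin{gather}
[\alpha,\beta]=0\ \Longrightarrow\ \alpha'\wedge\beta'=0,\tag{C}\label{C}\\
\alpha'\wedge\beta'\ \le\ [\alpha,\beta]\ \le\ \alpha'\vee\beta'.\tag{S}\label{S}
\end{gather}
For a congruence $\tau$ of $\bC$, let $\bL(\bC,\tau)$ be the fibre product of $\bC$ and $\bC/\tau'$ over $\bC/\tau$. Its universe is $\{(a,b/\tau')\mid (a,b)\in\tau\}$.

\begin{theorem}\label{T:main}
Let $\bA$ be a finite algebra in a congruence-modular variety, and let $\cQ$ be the quasivariety it generates. The following are equivalent.
\begin{enumerate}
\item $\bA$ is fully dualizable.
\item $\bA$ is strongly dualized by an alter ego of finite type.
\item $\bA$ is dualizable and its subalgebras satisfy \eqref{C}.
\item $\bA$ has a cube term, and every finite $\bC\in\cQ$ satisfies \eqref{S} and has $\bL(\bC,\tau)\in\cQ$ for all $\tau\in\Con\bC$.
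\end{enumerate}
\end{theorem}

Condition (4) concerns infinitely many algebras, but a finite part of it suffices.

\begin{theorem}\label{T:decide}
There is an algorithm that decides whether a finite algebra of finite signature in a congruence-modular variety is fully dualizable.
\end{theorem}

Condition \eqref{C} cannot be dropped from (3), so the question from \cite{BGS} has a negative answer. We know of no earlier example of this kind in a congruence-modular variety.

\begin{theorem}\label{T:example}
The group $\ZZ_3\times\ZZ_2\times\ZZ_2$ has an expansion by one unary operation that is nilpotent of class $2$ and dualizable, but not fully dualizable.
\end{theorem}

The theorems also decide plain dualizability for algebras whose subalgebras satisfy \eqref{C}. We do not characterize it for the remaining algebras.

Several ideas come from earlier work. We follow \cite{Gil,BGS,KS} in factoring homomorphisms through a bounded number of others by forming sums over an Abelian congruence. The condition on $\bL(\bC,\tau)$ takes the place of the split centralizer condition. Our ghost elements resemble those of \cite{BM}, and our treatment of higher commutators rests on the relational approach of Opr\v{s}al \cite{Op} and Moorhead \cite{Mo1,Mo2,Mo3}. Gluing the gaps of the Cantor set is a known source of counterexamples in duality theory, see \cite{St}.

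Section~\ref{S:basics} collects the results we use. Sections~\ref{S:full} and~\ref{S:ghost} derive necessary conditions from full dualizability and from dualizability. In Section~\ref{S:comm} we turn \eqref{S} into a distributive law. Section~\ref{S:factor} uses this law to show that all homomorphisms into $\bA$ arise from a separating set in a bounded number of steps. Theorems~\ref{T:main} and~\ref{T:decide} follow in Section~\ref{S:duality}. Sections~\ref{S:example} and~\ref{S:problems} contain the example and some problems.

\section{Basic concepts}\label{S:basics}

Throughout, $\bA$ is a finite algebra generating a congruence-modular variety $\cV$, and $\cQ$ is the quasivariety generated by $\bA$. All algebras lie in $\cV$.

For a homomorphism $h$ and a congruence $\theta$ of its domain, $h(\theta)$ is the transitive closure of the image of $\theta$. It is a congruence of the image of $h$, with preimage $\theta\vee\ker h$. For $Y\subseteq\Hom(\bB,\bA)$ we set $\eta_Y=\bigwedge_{y\in Y}\ker y$. We say that $g$ \emph{factors through} $Y$ if $\eta_Y\le\ker g$, and that $Y$ is \emph{separating} if $\eta_Y=0$. If $\bK\le\bC^S$ and $J\subseteq S$, then $\rho_J$ is the congruence of $\bK$ relating functions that agree outside $J$.

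We use the commutator theory of \cite{FM}. The variety $\cV$ has a difference term $d$: it satisfies $d(x,x,y)=y$, and $d(x,y,y)\mathrel{\theta'}x$ whenever $x\mathrel\theta y$. An Abelian congruence permutes with every congruence. On each of its blocks $d$ is the operation $x-y+z$ of an Abelian group, and term operations are affine maps between blocks.

The higher commutator $[\theta_1,\dots,\theta_n]$, $n\ge2$, is symmetric, preserves joins in each entry, and is preserved by $\theta\mapsto h(\theta)$ \cite{Mo1}. It lies below each entry, does not decrease when an entry is deleted, and contains the commutator of the restrictions to any subalgebra. Let $\Delta(\theta_1,\dots,\theta_n)$ be the least subuniverse of $\bC^{\{0,1\}^n}$ with the following two properties for each $i$. It contains the cubes equal to $a$ on the face $x_i=0$ and to $b$ on the face $x_i=1$, for $(a,b)\in\theta_i$. Read as a binary relation between these two faces, it is symmetric and transitive.

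\begin{theorem}[Moorhead \cite{Mo2,Mo3}]\label{T:cube}
We have $(a,b)\in[\theta_1,\dots,\theta_n]$ if and only if $\Delta(\theta_1,\dots,\theta_n)$ contains the cube with value $b$ at $(1,\dots,1)$ and value $a$ elsewhere.
\end{theorem}

Here \cite{Mo2} gives this description for the hypercommutator, and \cite{Mo3} shows that the two commutators agree in congruence-modular varieties.

\begin{lemma}\label{L:onecoord}
Let $\bK\le\bB\times\bC$, let $p$ be the projection to $\bC$, and let $\eta$ be the kernel of the projection to $\bB$. If $\theta\le\eta$, then $\theta=\eta\wedge p^{-1}(p(\theta))$.
\end{lemma}

\begin{proof}
By modularity, $\eta\wedge(\theta\vee\ker p)=\theta\vee(\eta\wedge\ker p)=\theta$.
\end{proof}

For $\gamma\in\Con\bC$, let $\bC(\gamma)$ be $\gamma$ considered as a subalgebra of $\bC^2$, with projections $p_0,p_1$. For $\theta\in\Con\bC$, let $\theta^\Delta$ be the congruence of $\bC(\gamma)$ generated by all $((a,a),(b,b))$ with $a\mathrel\theta b$. For $\varphi\le\gamma$, let $\varphi^{(i)}$ relate the pairs that are $\varphi$-related in coordinate $i$ and equal in the other coordinate. By Lemma~\ref{L:onecoord}, $\varphi\mapsto\varphi^{(i)}$ is an isomorphism from the interval below $\gamma$ onto the interval below $\ker p_{1-i}$. For $i=0,1$ we have
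\begin{equation}\label{E:double}
\theta^\Delta\wedge\gamma^{(i)}=[\gamma,\theta]^{(i)},\qquad
\theta\times\theta=\theta^\Delta\vee(\gamma\wedge\theta)^{(i)}.
\end{equation}
The first equality is \cite[Theorem~4.9]{FM}. The second follows by modularity from $\theta^\Delta\le\theta\times\theta\le\theta^\Delta\vee\gamma^{(i)}$.

Let $N_0$ be the number of equivalence relations on $A$.

\begin{lemma}\label{L:few}
Let $\bK\le\bC^S$, let $g\colon\bK\to\bA$ be a homomorphism, and let $J_1,\dots,J_m$ be pairwise disjoint subsets of $S$. Then $\rho_{J_i}'\not\le\ker g$ for at most $N_0$ indices $i$.
\end{lemma}

\begin{proof}
For $i\ne j$ we have $[\rho_{J_i},\rho_{J_j}]\le\rho_{J_i}\wedge\rho_{J_j}=0$. So the congruences $g(\rho_{J_i})$ commute pairwise, and the non-Abelian ones among them are distinct.
\end{proof}

For duality theory we refer to \cite{CD98}. An alter ego $\ego$ consists of the discrete space $A$, some subuniverses of finite powers of $\bA$, and some \emph{algebraic partial operations}, that is, homomorphisms from such subuniverses to $\bA$. Nullary operations are allowed. It yields a duality if, for each $\bB\in\cQ$, every continuous structure preserving map $\Hom(\bB,\bA)\to\ego$ is an evaluation. The duality is full if moreover, for each closed substructure $Z$ of a non-zero power of $\ego$, every homomorphism from the algebra of morphisms $Z\to\ego$ to $\bA$ is evaluation at a point of $Z$. It is strong if every such $Z$ is hom-closed, and strong dualities are full. We need two standard facts.
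\begin{enumerate}
\item[(D1)] An alter ego of finite type that yields a duality on the finite members of $\cQ$ yields a duality on $\cQ$. This is the Duality Compactness Theorem of Willard and Z\'adori.
\item[(D2)] A duality is strong if, for all $\bB\in\cQ$, the only separating closed substructure of $\Hom(\bB,\bA)$ is the whole set. To see this, given $Z$, take for $\bB$ the subalgebra of $\bA^Z$ generated by the coordinate projections.
\end{enumerate}
The next lemma is the usual ghost element method.

\begin{lemma}\label{L:ghost}
Let $\bA$ be dualizable, let $\bC\in\cQ$, and let $v_1,v_2,\dots$ be elements of $\bK\le\bC^S$ converging pointwise to $v\in C^S$. Suppose there is $N$ such that each homomorphism $\bK\to\bA$ takes the same value on all but at most $N$ of the $v_j$. Then $v\in K$.
\end{lemma}

\begin{proof}
Let $e(g)$ be the eventual value of $g(v_j)$. It is the majority value on $v_1,\dots,v_{2N+1}$, so $e$ is continuous. On every finite set $e$ agrees with an evaluation, so it preserves the structure of any alter ego. Hence $e$ is evaluation at some $w\in K$. Composing the projections with homomorphisms $\bC\to\bA$ shows that $w=v$.
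\end{proof}

\section{An obstruction to full dualizability}\label{S:full}

In this section we show that \eqref{C} is necessary. Two commuting congruences allow values to be transported along chains. We arrange the chains so that they fill a connected interval, which no finitary operation can cross.

\begin{theorem}\label{T:obstruction}
If $\bA$ is fully dualizable, then every $\bC\le\bA$ satisfies \eqref{C}.
\end{theorem}

\begin{proof}
Let $\ego$ yield a full duality. Suppose that $[\alpha,\beta]=0$ in $\bC$, and that $(a,b)\in\alpha'\wedge\beta'$ with $a\ne b$. Order $X=\{0,1\}^{\NN}$ lexicographically, let $\val\colon X\to[0,1]$ be given by binary expansion, and set
\[
E=\{(x,y)\in X^2\mid\val x=\val y\}.
\]
Let $\bB\le\bC^E$ be generated by the functions $u(x)$, for $u$ a continuous map from $X$ into one $\alpha$-block, and the functions $w(y)$, for $w$ a continuous map from $X$ into one $\beta$-block. Each element of $B$ is given by an expression $t(\vec u(x),\vec w(y))$, which makes sense on all of $X^2$.

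For a dyadic $r\in(0,1)$, let $X_r$ be the clopen initial segment of $X$ whose largest element is the smaller expansion of $r$. Let $u_r(x,y)=b$ if $x\in X_r$ and $u_r(x,y)=a$ otherwise. Define $w_r$ in the same way using $y$. Both lie in $B$. Call $r$ \emph{bad} for $g\in\Hom(\bB,\bA)$ if $g(u_r)\ne g(w_r)$, and let $Z$ be the set of all $g$ with finitely many bad numbers. Evaluation at a point of $E$ has at most one bad number, so it lies in $Z$.

\begin{claim}
$Z$ is a closed substructure of $\ego^B$.
\end{claim}

Every homomorphism that factors through finitely many members of $Z$ lies in $Z$. So $Z$ is a substructure, and it suffices to show that each $g\in Z$ has at most $N_0$ bad numbers. For each bad $r$ choose a dyadic $s<r$ that is not bad, so that the intervals $[s,r]$ are disjoint. Let $J$ be the set of $(x,y)\in E$ with $\val x\in[s,r]$. Consider the subalgebra of those generators $u(x)$ that are constant on $X_s$, on $X_r\setminus X_s$ and on $X\setminus X_r$. Since $(a,b)\in\alpha'$, Lemma~\ref{L:onecoord} applied to the middle coordinate gives $(u_s,u_r)\in\rho_J'$. Similarly $(w_s,w_r)\in\rho_J'$. As $r$ is bad and $s$ is not, $\rho_J'\not\le\ker g$. Lemma~\ref{L:few} proves the claim.

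Let $\widetilde{\bB}$ be the algebra of morphisms $Z\to\ego$. We regard $\bB$ as a subalgebra. For finite $Y\subseteq Z$, the homomorphisms factoring through $Y$ form a substructure of $Z$ isomorphic to the dual of $\bB/\eta_Y$. Hence each $f\in\widetilde B$ agrees on $Y$ with an element of $B$. In particular, $f$ induces a continuous map $E\to C$.

\begin{claim}
There is a homomorphism $h\colon\widetilde{\bB}\to\bC$ with $h(u_r)=b$ and $h(w_r)=a$ for all $r$.
\end{claim}

Let $\widetilde{\bB}_n$ be the subalgebra of those $f$ whose values on $E$ depend only on the first $n$ digits of $x$ and $y$. By compactness these subalgebras exhaust $\widetilde{\bB}$. Let $I_1<\dots<I_{2^n}$ be the subsets of $X$ determined by the first $n$ digits. For $f\in\widetilde B_n$, let $f_j=f(x,x)$ with $x\in I_j$, and let $f_j^*=f(\max I_j,\min I_{j+1})$. Agreement with elements of $B$ gives $f_j\mathrel\beta f_j^*\mathrel\alpha f_{j+1}$.

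We define elements $s_j$ with $f_1\mathrel\beta s_j\mathrel\alpha f_j$ by setting $s_1=f_1$ and requiring
\begin{equation}\label{E:transport}
(s_j,f_j)\mathrel{\beta^\Delta}(s_{j+1},f_j^*)\quad\text{in }\bC(\alpha).
\end{equation}
There is at most one solution $s_{j+1}$, by \eqref{E:double} and $[\alpha,\beta]=0$. For existence, choose $x\in I_1$ and an element $t(\vec u,\vec w)$ of $B$ that agrees with $f$ at $(x,x)$ and at $(\max I_j,\min I_{j+1})$. Then $s=t(\vec u(x),\vec w(\min I_{j+1}))$ satisfies $f_1\mathrel\beta s\mathrel\alpha f_j^*$. So $(s_j,f_j)$ and $(s,f_j^*)$ are related by $\beta\times\beta=\beta^\Delta\vee(\alpha\wedge\beta)^{(0)}$. The second joinand is Abelian and therefore permutes with the first. This gives a solution of \eqref{E:transport}, and it satisfies $f_1\mathrel\beta s_{j+1}\mathrel\alpha f_{j+1}$.

By uniqueness, $h_n(f)=s_{2^n}$ defines a homomorphism on $\widetilde{\bB}_n$. If $f=u_r\in\widetilde B_n$, then $f_j^*=f_j$, so every $s_j$ equals $b$. If $f=w_r\in\widetilde B_n$, then $f_j^*=f_{j+1}$, so $s_j=f_j$ for all $j$ and $h_n(f)=a$. The pointwise limit $h$ of the $h_n$ along a non-principal ultrafilter proves the claim.

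By fullness, $h$ is evaluation at some $g\in Z$. But then every $r$ is bad for $g$, a contradiction.
\end{proof}

\section{Consequences of dualizability}\label{S:ghost}

We now apply Lemma~\ref{L:ghost} twice. The first application holds for all dualizable algebras in $\cV$. The second strengthens \eqref{C}.

\begin{lemma}\label{L:linear}
If $\bA$ is dualizable, then $\bL(\bC,\tau)\in\cQ$ for all finite $\bC\in\cQ$ and all $\tau\in\Con\bC$.
\end{lemma}

\begin{proof}
Write $\bL=\bL(\bC,\tau)$, and suppose $\bL\notin\cQ$. The meet of the kernels of all homomorphisms $\bL\to\bA$ is then non-zero, and it lies below the kernel of $\bL\to\bC$. By Lemma~\ref{L:onecoord}, it relates $(a,a/\tau')$ and $(a,b/\tau')$ for some $(a,b)\in\tau\setminus\tau'$.

Let $K$ consist of the eventually constant functions $f\colon\NN\to C$ that take values in one $\tau$-block and satisfy
\[
\sum_{n}\bigl(f(n)-f(\infty)\bigr)=0\quad\text{modulo }\tau'.
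\]
Here $f(\infty)$ is the eventual value. As $\tau/\tau'$ is Abelian, $K$ is a subuniverse. For distinct $i,j,k$, the commutator $[\rho_{\{i,j\}},\rho_{\{j,k\}}]$ lies below $\rho_{\{j\}}$ and projects to $\tau'$ in coordinate $j$. By Lemma~\ref{L:onecoord} it equals $\rho_{\{j\}}$, so $\rho_{\{j\}}\le\rho_{\{i,j,k\}}'$.

Let $g\colon\bK\to\bA$ be a homomorphism. By Lemma~\ref{L:few}, $\rho_{\{j\}}\le\ker g$ for all but at most $N_0$ indices $j$. Let $j,k>0$ be two distinct such indices. Then $g$ is unaffected by changes within $\tau'$ at $j$ and $k$. The functions in $K$ that are constant outside $\{j,k\}$ form a subalgebra, which maps onto $\bL$ by $f\mapsto(f(\infty),f(j)/\tau')$. On this subalgebra $g$ factors through that map. Set $\bar b=d(a,b,a)$, and let $w$ have value $b$ at $j$, value $\bar b$ at $k$, and value $a$ elsewhere. By the choice of $(a,b)$, we get $g(w)=g(a)$, where $a$ also denotes the constant function.

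For $i>0$ let $v_i\in K$ have value $b$ at $0$, value $\bar b$ at $i$, and value $a$ elsewhere. The function $d(w,a,v_j)$ differs from $v_k$ only at $j$ and $k$, and only within $\tau'$. Hence
\[
g(v_k)=g(d(w,a,v_j))=g(d(a,a,v_j))=g(v_j).
\]
By Lemma~\ref{L:ghost}, $K$ contains the function with value $b$ at $0$ and $a$ elsewhere. Thus $(a,b)\in\tau'$, a contradiction.
\end{proof}

\begin{lemma}\label{L:split}
Let $\bA$ be dualizable and let its subalgebras satisfy \eqref{C}. Then every finite $\bC\in\cQ$ satisfies
\begin{equation}\label{E:split}
(\alpha'\vee[\alpha,\beta])\wedge(\beta'\vee[\alpha,\beta])=[\alpha,\beta].
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=[\alpha,\beta]$, let $\theta$ be the left side, and let $(a,b)\in\theta$. Note that $\theta\le\alpha\wedge\beta$, so $\theta'\le\gamma$. We must show that $(a,b)\in\gamma$.

Fix $M\ge2$ and consider functions on the cycle $\ZZ_{4M}$. An \emph{$\alpha$-function} takes values in one $\alpha$-block and satisfies $f(2i)=f(2i+1)$ for all $i$. A \emph{$\beta$-function} takes values in one $\beta$-block and satisfies $f(2i-1)=f(2i)$ for all $i$. Let $\bK_M$ be the algebra of all functions that are pointwise $\gamma$-related to a member of the subalgebra generated by these. Let $\chi_U$ have value $b$ on $U$ and $a$ elsewhere. Call $U$ \emph{balanced} if it has equally many even and odd elements. Every $\chi_{\{n,n+1\}}$ is a generator and $\theta/\gamma$ is Abelian. Taking alternating sums modulo $\gamma$, we see that $\chi_U\in K_M$ for every balanced $U$.

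\begin{claim}\label{Cl:domino}
If $U$ is balanced and disjoint from $D=\{n,n+1\}$, then $(\chi_U,\chi_{U\cup D})$ lies in $\Theta=\rho_{[n-1,n+2]}'$.
\end{claim}

By symmetry assume that $n$ is even. The congruence $[\rho_{\{n-1,n\}},\rho_D]\le\Theta$ lies below $\rho_{\{n\}}$, and its projection to coordinate $n$ contains $\gamma$. By Lemma~\ref{L:onecoord}, a change within $\gamma$ at $n$ stays in the same $\Theta$-block. The same holds at $n+1$.

For $c\mathrel\alpha a$, let $u_c$ have value $c$ on $D$ and $a$ elsewhere. We have just seen that $u_c\mathrel\Theta u_e$ if $c\mathrel\gamma e$. The same is true if $c\mathrel{\alpha'}e$, by Lemma~\ref{L:onecoord} in the subalgebra of $\alpha$-functions constant on $D$ and on its complement. As $(a,b)\in\alpha'\vee\gamma$, we get $u_a\mathrel\Theta u_b$. The polynomial $x\mapsto d(x,u_a,\chi_U)$ sends $u_a$ to $\chi_U$. It sends $u_b$ to a function that differs from $\chi_{U\cup D}$ only on $D$, and only within $\gamma$. The claim follows.

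Set $v_j=\chi_{\{0,j\}}$ for odd $j$ with $0<j<4M$. Adding $\{i+1,i+2\}$ to a set and then removing $\{i,i+1\}$ moves an element from $i$ to $i+2$. For $j\le k$ we can pass between $v_j$ and $v_k$ in two ways. We can move $j$ to $k$ directly. Alternatively we can move $k$ to $4M-1$, remove $\{4M-1,0\}$, add $\{0,1\}$, and move $1$ to $j$. Claim~\ref{Cl:domino} therefore gives
\begin{equation}\label{E:arcs}
(v_j,v_k)\in\rho_{[j-1,\,k+1]}'\quad\text{and}\quad(v_j,v_k)\in\rho_{[k-1,\,4M+j+1]}'.
\end{equation}

Let $g\colon\bK_M\to\bA$ be a homomorphism. Call an odd $j$ with $3\le j\le4M-3$ \emph{quiet} if $g(v_{j-2})=g(v_j)=g(v_{j+2})$. This holds whenever $\rho_{[j-3,j+3]}'\le\ker g$. Applying Lemma~\ref{L:few} to each residue class modulo $8$, we see that all but at most $4N_0+2$ odd positions are quiet. Let $j<k$ be quiet. If $k=j+2$, then $g(v_j)=g(v_k)$. Otherwise apply the first part of \eqref{E:arcs} to $j+2,k-2$ and the second part to $j-2,k+2$. We obtain
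\[
(g(v_j),g(v_k))\in g(\rho_{[j+1,\,k-1]})'\wedge g(\rho_{[k+1,\,4M+j-1]})'.
\]
The two arcs are disjoint, so the two congruences commute. By \eqref{C} in the image of $g$, again $g(v_j)=g(v_k)$.

Embed $\bK_M$ in $\bC^{\ZZ}$ by keeping the value $f(n)$ for $|n|\le2M$ and using $f(2M)$ elsewhere. The images form an increasing chain, and we let $\bK$ be its union. Lemma~\ref{L:ghost} applies to the $\chi_{\{0,j\}}$ with $j$ odd and positive. Hence $\chi_{\{0\}}\in K_M$ for some $M$.

Finally we work modulo $\gamma$, where $\alpha$ centralizes $\beta$. Write $\chi_{\{0\}}(n)=F(n,n)$, where $F(m,n)=t(\vec u(m),\vec w(n))$ for a term $t$, $\alpha$-functions $\vec u$ and $\beta$-functions $\vec w$. For $0<i<2M$ we have $F(2i-1,2i)=a=F(2i,2i)$. By the term condition, $F(2i-1,0)=F(2i,0)$. Also $F(2i,0)=F(2i+1,0)$ for all $i$. Thus
\[
b=F(0,0)=F(1,0)=\dots=F(4M-1,0)=F(4M-1,4M-1)=a
\]
modulo $\gamma$, as required.
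\end{proof}

\section{Commutator inequalities}\label{S:comm}

The goal of this section is to derive \eqref{S} from \eqref{E:split}, and a law for higher commutators from \eqref{S}. In both cases we apply an inequality in $\bC(\gamma)$ and read off a new one in $\bC$. For $\Theta\in\Con\bC(\gamma)$, define $\partial\Theta\le\gamma$ by
\[
(\partial\Theta)^{(1)}=\Theta\wedge\gamma^{(1)}.
\]
Call $\Theta$ \emph{split} if it has the form $\theta^\Delta\vee\varphi^{(1)}$.

\begin{lemma}\label{L:derive}
The following statements hold in $\bC(\gamma)$.
\begin{enumerate}
\item The map $\partial$ preserves meets. Joins of split congruences are split and are preserved by $\partial$.
\item $[\theta_1^\Delta,\dots,\theta_n^\Delta]$ is split, and $\partial$ maps it to $[\gamma,\theta_1,\dots,\theta_n]$.
\item If one or more entries $\theta_j^\Delta$ with $\theta_j\le\gamma$ are replaced by $\theta_j^{(i)}$, with the same $i$, then this commutator becomes $[\theta_1,\dots,\theta_n]^{(i)}$.
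\end{enumerate}
\end{lemma}

\begin{proof}
(1) The statement on meets is clear. By modularity and \eqref{E:double}, we have $\partial(\theta^\Delta\vee\varphi^{(1)})=[\gamma,\theta]\vee\varphi$. The maps $\theta\mapsto\theta^\Delta$, $\varphi\mapsto\varphi^{(1)}$ and $\theta\mapsto[\gamma,\theta]$ preserve joins.

(3) The commutator lies below $\gamma^{(i)}$, and $p_i$ maps it to $[\theta_1,\dots,\theta_n]$.

(2) Let $\Theta=[\theta_1^\Delta,\dots,\theta_n^\Delta]$ and $\theta=[\theta_1,\dots,\theta_n]$. Restricting to the diagonal shows that $\theta^\Delta\le\Theta$. Since $p_0(\Theta)=\theta$, we have $\Theta\le\theta^\Delta\vee\gamma^{(1)}$. So $\Theta$ is split by modularity. By (3), it contains $[\gamma^{(1)},\theta_1^\Delta,\dots,\theta_n^\Delta]=[\gamma,\theta_1,\dots,\theta_n]^{(1)}$.

For the reverse inclusion, read $R=\Delta(\gamma,\theta_1,\dots,\theta_n)$ as a set of $n$-dimensional cubes over $\bC(\gamma)$. It is a subuniverse, contains the constant cubes, and is symmetric and transitive in each direction. For each $j$, the pairs $(x,y)$ such that $R$ contains the cube with constant faces $x,y$ in direction $j$ therefore form a congruence. This congruence contains the generators of $\theta_j^\Delta$. Hence $\Delta(\theta_1^\Delta,\dots,\theta_n^\Delta)\subseteq R$. If $(a,b)\in\partial\Theta$, then $((a,a),(a,b))\in\Theta$. Two applications of Theorem~\ref{T:cube} now give $(a,b)\in[\gamma,\theta_1,\dots,\theta_n]$.
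\end{proof}

\begin{lemma}\label{L:sandwich}
If \eqref{E:split} holds in all finite members of $\cQ$, then so does \eqref{S}.
\end{lemma}

\begin{proof}
The lower inequality is immediate. For the upper one, set $\nu=\alpha\vee\beta$ and $\theta=[\alpha,\beta]$. In $\bC(\nu)$ consider $\Phi=\alpha^\Delta\vee\beta^{(1)}$ and $\Psi=\alpha^{(0)}\vee\beta^\Delta$. By Lemma~\ref{L:derive}(3), we have $\theta^{(1)}\le\Phi'$, $\theta^{(0)}\le\Psi'$, and
\[
[\Phi,\Psi]=(\alpha')^{(0)}\vee(\beta')^{(1)}\vee[\alpha^\Delta,\beta^\Delta].
\]
By \eqref{E:double}, $\theta^{(1)}\le\theta^{(0)}\vee\theta^\Delta\le\Psi'\vee[\Phi,\Psi]$. So \eqref{E:split} gives $\theta^{(1)}\le[\Phi,\Psi]$. Using \eqref{E:double} again,
\[
\theta^{(1)}\le(\alpha')^\Delta\vee(\alpha'\vee\beta')^{(1)}\vee[\alpha^\Delta,\beta^\Delta].
\]
Applying $\partial$ yields $\theta\le[\nu,\alpha']\vee\alpha'\vee\beta'\vee[\nu,\alpha,\beta]$. The last term equals $[\alpha,\alpha,\beta]\vee[\beta,\alpha,\beta]$, so the right side is $\alpha'\vee\beta'$.
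\end{proof}

\begin{lemma}\label{L:laws}
Let the upper inequality of \eqref{S} hold in all finite members of $\cQ$. Let $\bC\in\cQ$ be finite, and let $m$ be a list of $\ell\ge0$ congruences of $\bC$. Then
\begin{equation}\label{E:upper}
[m,\alpha,\beta]\le[m,\alpha,\alpha,\beta]\vee[m,\alpha,\beta,\beta].
\end{equation}
If the lower inequality of \eqref{S} holds in all subalgebras of $\bC^{2^\ell}$, then also
\begin{equation}\label{E:lower}
[m,\alpha,\alpha]\wedge[m,\beta,\beta]\le[m,\alpha,\beta].
\end{equation}
\end{lemma}

\begin{proof}
Apply the upper inequality to $\alpha^{(1)},\beta^\Delta$ in $\bC(\alpha)$, and then apply $\partial$. This gives $[\alpha,\beta]\le[\alpha,\alpha]\vee[\alpha,\beta,\beta]$ in every finite member of $\cQ$. Applying this new inequality to $\alpha^\Delta,\beta^{(1)}$ in $\bC(\beta)$, and then $\partial$, gives \eqref{E:upper} for $\ell=0$. For $\ell=0$, \eqref{E:lower} is the hypothesis.

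Both statements follow by induction on $\ell$. To add a congruence $\gamma$ to the list, apply the inequality in $\bC(\gamma)$ with every entry $\theta$ replaced by $\theta^\Delta$, and use Lemma~\ref{L:derive}.
\end{proof}

\begin{corollary}\label{C:law}
Let the upper inequality of \eqref{S} hold in all finite members of $\cQ$. Let $\bC\in\cQ$ be finite with $c$ congruences, and let the lower inequality hold in all subalgebras of $\bC^{4^c}$. Then, for all $n\ge1$ and all $\sigma,\tau_1,\dots,\tau_n\in\Con\bC$,
\[
\bigwedge_{j=1}^n(\sigma\vee\tau_j)'\le\sigma'\vee[\tau_1,\tau_1,\dots,\tau_n,\tau_n].
\]
\end{corollary}

\begin{proof}
Taking $\alpha=\beta$ in \eqref{E:upper} gives $[m,\alpha,\alpha]=[m,\alpha,\alpha,\alpha]$. So an entry that occurs twice may be repeated at will. We first show that
\begin{equation}\label{E:meet}
\beta_1'\wedge\dots\wedge\beta_n'\le[\beta_1,\beta_1,\dots,\beta_n,\beta_n].
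\end{equation}
We may assume that the $\beta_j$ are distinct, so $n\le c$ and \eqref{E:lower} is available for all lists used below. We argue by induction, the case $n=1$ being trivial. Let $m$ list each of $\beta_1,\dots,\beta_{n-2}$ twice. Let $e_{ij}$ be the commutator of $m$ together with $i$ copies of $\beta_{n-1}$ and $j$ copies of $\beta_n$. By induction, the left side of \eqref{E:meet} lies below $x=e_{20}\wedge e_{02}$.

By \eqref{E:lower} and \eqref{E:upper}, $x\le e_{11}\le e_{21}\vee e_{12}$. Modularity and \eqref{E:lower} give
\[
x\le e_{20}\wedge(e_{21}\vee e_{12})=e_{21}\vee(e_{30}\wedge e_{12})\le e_{21}.
\]
Symmetrically $x\le e_{12}$. Hence $x\le e_{31}\wedge e_{13}\le e_{22}$, again by \eqref{E:lower}. This proves \eqref{E:meet}.

Now take $\beta_j=\sigma\vee\tau_j$. Additivity and \eqref{E:upper} give
$[m,\sigma\vee\tau,\sigma\vee\tau]\le\sigma'\vee[m,\tau,\tau]$
for every list $m$. Applying this to each $\beta_j$ in turn completes the proof.
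\end{proof}

\section{Factoring homomorphisms}\label{S:factor}

In this section we show that a separating set of homomorphisms generates all others in a bounded number of steps. One step may combine arbitrarily many homomorphisms, provided that they have the following form.

\begin{definition}
A set $Y\subseteq\Hom(\bB,\bA)$ is an \emph{$n$-cluster} if $\tau'\le\eta_Y$ for some congruence $\tau$ with at most $n$ blocks. We let $\overline Y$ be the least topologically closed set that contains $Y$ and every homomorphism to $\bA$ factoring through three of its members.
\end{definition}

All members of $\overline Y$ factor through $Y$. A set of at most $k$ homomorphisms is an $|A|^k$-cluster. For $Z\subseteq\Hom(\bB,\bA)$, let $\Gamma_n(Z)$ be the set of all homomorphisms $\bB\to\bA$ that factor through an $n$-cluster contained in $Z$. We always take $n\ge|A|$, so that $Z\subseteq\Gamma_n(Z)$.

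A quantity is \emph{bounded} if it is at most a computable function of $|A|$ and the stated parameters. Given $\tau\in\Con\bB$, call two homomorphisms $g,h\colon\bB\to\bA^k$ \emph{$\tau$-alike} if they have the same image, $g(\tau)=h(\tau)$, and they agree pointwise modulo $g(\tau)$. The number of classes of this equivalence relation is bounded in terms of $k$ and the number of blocks of $\tau$.

The first lemma needs no hypothesis on $\bA$, and $\bB$ may be infinite.

\begin{lemma}\label{L:cluster}
There is a number $N(n)$, bounded in terms of $n$, such that the following hold for every $n$-cluster $Y\subseteq\Hom(\bB,\bA)$ and every congruence $\pi\ge\eta_Y$.
\begin{enumerate}
\item If $(a,b)\notin\pi$, then $(a,b)\notin\pi\vee\eta_W$ for some $W\subseteq\overline Y$ with $|W|\le N(n)$.
\item If $\pi$ has at most $|A|$ blocks, then $\eta_W\le\pi$ for some $W\subseteq\overline Y$ with $|W|\le N(n)$.
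\end{enumerate}
\end{lemma}

\begin{proof}
Statement (2) follows by applying (1) to all pairs from a transversal of $\pi$ and enlarging the bound. For (1), let $\tau$ witness that $Y$ is an $n$-cluster. We may assume $\eta_Y=0$. Choose representatives $y_1,\dots,y_q$ of the classes of $\tau$-alike members of $Y$. Let $\bC_i$ be the image of $y_i$, and let $\zeta_i=y_i(\tau)$, an Abelian congruence. Let $Y_i$ consist of those members of $\overline Y$ that map into $\bC_i$ and agree with $y_i$ modulo $\zeta_i$. Each $Y_i$ is compact and closed under pointwise application of $d$, and the $Y_i$ cover $Y$. Hence $\zeta=\bigwedge_iy_i^{-1}(\zeta_i)$ is Abelian.

If $(a,b)\notin\pi\vee\zeta$, take $W=\{y_1,\dots,y_q\}$. Otherwise $a\mathrel\zeta c\mathrel\pi b$ for some $c$, and we may replace $b$ by $c$. Consider the $\zeta$-block $G$ of $a$ and $b$ as an Abelian group with zero $b$. Let $G_i$ be the $\zeta_i$-block of $y_i(b)$, with zero $y_i(b)$. For $y\in Y_i$ and a character $\chi$ of $G_i$, the map
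\[
\chi_y\colon x\mapsto\chi\bigl(y(x)-y(b)\bigr)
\]
is a character of $G$. For fixed $i$ and $\chi$, these maps form a compact subset of the dual group $\widehat G$ that is closed under $x-y+z$, and so is a coset of a subgroup. The subgroup generated by this coset consists of the sums of one $\chi_y$ and a multiple of $\chi_{y_i}$. It is compact, because $\chi_{y_i}$ has finite order.

The sum of these boundedly many subgroups is closed and separates the points of $G$. By Pontryagin duality it is all of $\widehat G$. Thus every character of $G$ is determined by the values of boundedly many members of $\overline Y$.

Choose a character $\xi$ of $G$ that vanishes on the subgroup $G\cap(b/\pi)$ but not at $a$. Let $W$ consist of $y_1,\dots,y_q$ and boundedly many members of $\overline Y$ that determine $\xi$. Then $\eta_W\le\zeta$, so $\eta_W$ permutes with $\pi$. If $a\mathrel{\eta_W}c\mathrel\pi b$, then $c\in G$ and $\xi(a)=\xi(c)=0$, a contradiction.
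\end{proof}

For the rest of this section we assume that the finite members of $\cQ$ satisfy \eqref{S}, and that $\bL(\bC,\tau)\in\cQ$ for all finite $\bC\in\cQ$. In the next two lemmas, the lower inequality of \eqref{S} and the condition on $\bL(\bC,\tau)$ are used only for algebras whose size is bounded in terms of $n$.

\begin{lemma}\label{L:distrib}
Let $\bB\in\cQ$ be finite, let $Y$ be an $n$-cluster, let $\sigma\in\Con\bB$, and set $\kappa=\eta_Y\vee\sigma'$. Then, for every non-empty $T\subseteq\Con\bB$,
\[
\bigwedge_{\tau\in T}\bigl(\kappa\vee(\sigma\vee\tau)'\bigr)\le\kappa\vee\bigwedge_{\tau\in T}\tau'.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the right side, and suppose that $(a,b)$ lies in the left side but not in $\pi$. Take $W$ as in Lemma~\ref{L:cluster}(1). The algebra $\bB/\eta_W$ lies in $\cQ$ and has bounded size. As $\eta_Y\le\eta_W$, the image of $(a,b)$ in this algebra lies in the image of each $(\sigma\vee\tau)'$. Write $T=\{\tau_1,\dots,\tau_s\}$. Surjections preserve higher commutators, so Corollary~\ref{C:law} gives
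\[
(a,b)\in\eta_W\vee\sigma'\vee[\tau_1,\tau_1,\dots,\tau_s,\tau_s]\le\eta_W\vee\pi,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{L:step}
There is a number $n^*\ge n$, bounded in terms of $n$, with the following property. Let $\bB\in\cQ$ be finite, let $\tau\in\Con\bB$ have at most $|A|$ blocks, and let $(Y_l)$ be any family of $n$-clusters contained in a set $Z$. Then some $n^*$-cluster $Y\subseteq\Gamma_{n^*}^2(Z)$ satisfies $\eta_Y\le\eta_{Y_l}\vee\tau'$ for all $l$.
\end{lemma}

\begin{proof}
Let $W$ range over the sets of size at most $N(n)$ that are contained in some $\overline{Y_l}$. Note that $W\subseteq\Gamma_n(Z)$. By Lemma~\ref{L:cluster}(1), it suffices to achieve $\eta_Y\le\eta_W\vee\tau'$ for all $W$.

An enumeration of $W$ defines a homomorphism $g_W$ from $\bB$ onto a subalgebra $\bC_W$ of $\bA^{|W|}$. Choose one representative from each of the boundedly many classes of $\tau$-alike maps $g_W$. Let $g_{W_0}$ represent $g_W$, and define
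\[
f_W\colon\bB\to\bL(\bC_W,g_W(\tau)),\qquad x\mapsto\bigl(g_{W_0}(x),\,g_W(x)/g_W(\tau)'\bigr).
\]
Then $\ker f_W\le\eta_W\vee\tau'$. Let $Y$ consist of all composites of some $f_W$ with a homomorphism to $\bA$. As the codomains of the $f_W$ lie in $\cQ$, we have $\eta_Y=\bigwedge_W\ker f_W$. Each member of $Y$ factors through some $W_0\cup W$, so $Y\subseteq\Gamma_{n^*}^2(Z)$ for a bounded $n^*$.

Finally, the meet $\mu$ of the kernels of the representatives has boundedly many blocks. Each $f_W$ maps $\mu$ into the kernel of $\bL(\bC_W,g_W(\tau))\to\bC_W$, which is Abelian. So $\mu'\le\eta_Y$, and $Y$ is an $n^*$-cluster after enlarging $n^*$.
\end{proof}

\begin{theorem}\label{T:factor}
There is a number $n$, bounded in terms of $|A|$ alone, with the following property. Let $\bB\in\cQ$ be finite, let $Z\subseteq\Hom(\bB,\bA)$ be separating, and let $\psi\in\Con\bB$ have at most $|A|$ blocks. Then $\eta_Y\le\psi$ for some $n$-cluster $Y\subseteq\Gamma_n^{2|A|}(Z)$.
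\end{theorem}

\begin{proof}
Let $\cL_t$ be the set of congruences of $\bB$ with at most $t$ blocks, and let $\cL=\cL_{|A|}$. For $\sigma\in\cL$ and $0\le i\le|A|$ we define a cluster $Y_\sigma^i$, and we set
\[
\kappa_\sigma^i=\eta_{Y_\sigma^i}\vee\sigma'.
\]
Start with $Y_\sigma^0=\{z\in Z\mid\ker z=\sigma\}$. Obtain $Y_\tau^{i+1}$ by applying Lemma~\ref{L:step} to $\tau$ and the family $(Y_\sigma^i)_{\sigma\in\cL}$. There are only $|A|$ rounds, so for a bounded $n$ every $Y_\sigma^i$ is an $n$-cluster contained in $\Gamma_n^{2i}(Z)$. By construction,
\begin{equation}\label{E:round}
\kappa_\tau^{i+1}\le\kappa_\sigma^i\vee\tau'\quad\text{for all }\sigma,\tau\in\cL.
\end{equation}
In particular $\kappa_\tau^{i+1}\le\kappa_\tau^i$. We prove by induction on $i$ that
\begin{equation}\label{E:induction}
\kappa_\psi^i\wedge\bigwedge_{\sigma\in\cL_{|A|-i}}\kappa_\sigma^i\le\psi'.
\end{equation}
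For $i=|A|$ this says $\kappa_\psi^{|A|}\le\psi'$, so $Y=Y_\psi^{|A|}$ is as required. For $i=0$ the left side is $0$, since $Z$ is separating.

Assume \eqref{E:induction} for some $i<|A|$, and set $t=|A|-i$. Let $\sigma_1,\dots,\sigma_s$ be the congruences with exactly $t$ blocks. For $0\le j\le s$ put
\[
y_j=\kappa_\psi^{i+1}\wedge\bigwedge_{\tau\in\cL_{t-1}}\kappa_\tau^{i+1}\wedge\bigwedge_{l>j}\kappa_{\sigma_l}^i.
\]
We know that $y_0\le\psi'$, and we want $y_s\le\psi'$. Suppose $y_{j-1}\le\psi'$. Write $\sigma=\sigma_j$ and $\kappa=\kappa_\sigma^i$, so that $y_j\wedge\kappa\le\psi'$. Let
\[
T=(\cL_t\setminus\{\sigma\})\cup\{\psi\},\qquad\omega=\bigwedge_{\tau\in T}\tau'.
\]
Every meetand of $y_j$ contains $\tau'$ for some $\tau\in T$. So $\omega\le y_j$, and clearly $\omega\le\psi'$.

If $\tau\in\cL_t\setminus\{\sigma\}$, then $\sigma\vee\tau$ has fewer than $t$ blocks. By \eqref{E:round},
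\[
y_j\le\kappa_{\sigma\vee\tau}^{i+1}\le\kappa\vee(\sigma\vee\tau)'.
\]
Likewise $y_j\le\kappa_\psi^{i+1}\le\kappa\vee(\sigma\vee\psi)'$. Lemma~\ref{L:distrib} now gives $y_j\le\kappa\vee\omega$. By modularity,
\[
y_j=y_j\wedge(\kappa\vee\omega)=(y_j\wedge\kappa)\vee\omega\le\psi'.
\]
This completes the induction.
\end{proof}

The proof applied Lemmas~\ref{L:distrib} and~\ref{L:step} only to $n$-clusters with $n$ bounded in terms of $|A|$. We record this for the decision procedure.

\begin{corollary}\label{C:bounded}
There is a number $N_1$, computable from $|A|$, such that the conclusion of Theorem~\ref{T:factor} holds under the following weaker hypotheses.
\begin{enumerate}
\item All finite members of $\cQ$ satisfy the upper inequality of \eqref{S}.
\item Every $\bC\in\cQ$ with $|C|\le N_1$ satisfies the lower inequality of \eqref{S} and has $\bL(\bC,\tau)\in\cQ$ for all $\tau\in\Con\bC$.
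\end{enumerate}
\end{corollary}

\section{Constructing the duality}\label{S:duality}

We now use Theorem~\ref{T:factor} to build a strong duality. By \cite[Theorem~3.5]{KSpar}, an algebra with a cube term has, for some $q\ge2$, a parallelogram term $P$ of arity $q+3$ satisfying
\begin{align*}
P(x,x,y,\ y,\dots,y,z,y,\dots,y)&=y\quad\text{with $z$ in position $3+l$, for $1\le l<q$},\\
P(y,x,x,\ y,\dots,y,z)&=y.
\end{align*}
Assume that $\bA$ has such a term and satisfies the hypotheses of Corollary~\ref{C:bounded}. Take $n$ from Theorem~\ref{T:factor}, and set $k=\max\{4,q,N(n)+1\}$. Let $\ego$ consist of all algebraic relations and partial operations of arity at most $k$.

\begin{lemma}\label{L:duality}
The alter ego $\ego$ yields a duality.
\end{lemma}

\begin{proof}
By (D1), it suffices to consider a finite $\bB\in\cQ$. Let $X=\Hom(\bB,\bA)$ and regard $\bB$ as a subalgebra of $\bA^X$. Let $B^+$ be the set of maps $X\to A$ that agree with an element of $B$ on every set of at most $k$ points. Every morphism $X\to\ego$ lies in $B^+$, so we must show that $B^+=B$.

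\begin{claim}\label{Cl:forks}
If $f,f^*\in B^+$ agree on $J\subseteq X$, then $(f(x),f^*(x))\in x(\eta_J)$ for all $x\in X$.
\end{claim}

If $f$ and $f^*$ agree on a set $W$ with $|W|<k$, then they agree at each $g$ that factors through $W$. To see this, compare them with elements of $B$ on $W\cup\{g\}$. So if they agree on an $n$-cluster $Y$, they agree on $\overline Y$. By Lemma~\ref{L:cluster}(2), they then agree at every $g$ that factors through $Y$. Consequently they agree on $\Gamma_n^i(J)$ for all $i$.

Apply Theorem~\ref{T:factor} to $\bB/\eta_J$, the separating set $J$, and the congruence induced by $\psi=\eta_J\vee\ker x$. With Lemma~\ref{L:cluster}(2), we obtain a set $W$ on which $f$ and $f^*$ agree, with $|W|<k$ and $\eta_W\le\psi$. Elements of $B$ that agree with $f$ and $f^*$ on $W\cup\{x\}$ are therefore $\psi$-related. This proves the claim.

The rest is the parallelogram argument of \cite{KSpar}. Suppose $e\in B^+\setminus B$, and take a minimal $I\subseteq X$ on which $e$ agrees with no element of $B$. Then $|I|>k$. Partition $I$ into non-empty sets $I_1,\dots,I_q$ with $I_q=\{x\}$, and put $J=I\setminus\{x\}$. Choose $b_l\in B$ agreeing with $e$ on $I\setminus I_l$. Let $R$ be maximal among the subuniverses of $\bA^I=\bA^J\times\bA$ that contain $B|_I$ and omit $e|_I$. We assert that
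\begin{equation}\label{E:para}
(u,c),\ (u,c^*),\ (v,c)\in R\ \Longrightarrow\ (v,c^*)\in R.
\end{equation}
Otherwise, by maximality, $e|_I$ is the value of a term at $(v,c^*)$ and some elements of $R$. Substituting the three given elements for $(v,c^*)$ produces elements $(u_1,e(x))$, $(u_1,c_1)$ and $(e|_J,c_1)$ of $R$. Applying $P$ to these three and to $b_1|_I,\dots,b_q|_I$ gives $e|_I\in R$, which is false.

By Claim~\ref{Cl:forks}, $b_q(x)$ and $e(x)$ are joined by a chain of pairs $(b(x),b^*(x))$, where $b,b^*\in B$ agree on $J$. Start from $(e|_J,b_q(x))\in R$ and apply \eqref{E:para} along the chain. This gives $e|_I\in R$, a contradiction.
\end{proof}

\begin{lemma}\label{L:strong}
The duality given by $\ego$ is strong.
\end{lemma}

\begin{proof}
We verify (D2). Let $\bB\in\cQ$, and let $Z\subseteq\Hom(\bB,\bA)$ be a separating closed substructure. The finite subalgebras $\bF$ of $\bB$ form a directed set with union $\bB$. Fix an ultrafilter on it that contains all sets $\{\bF\mid\bF\ge\bF_0\}$. Homomorphisms $z_F\colon\bF\to\bA$, given for almost all $\bF$, have a pointwise limit $\bB\to\bA$. Call a family of sets $Z_F\subseteq\Hom(\bF,\bA)$ \emph{admissible} if all limits of elements $z_F\in Z_F$ lie in $Z$. As $Z$ is closed, the family of restrictions $Z|_F$ is admissible.

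We show that if $(Z_F)$ is admissible, then so is $(\Gamma_n(Z_F))$. Let $g$ be the limit of maps $g_F$, where $g_F$ factors through an $n$-cluster $Y_F\subseteq Z_F$ witnessed by $\tau_F$. Let $Y\subseteq Z$ be the set of limits of elements of the $Y_F$. Let $\tau$ consist of the pairs that lie in almost all $\tau_F$. It is a congruence with at most $n$ blocks. A failure of the term condition involves only finitely many elements, so $\tau'\le\ker y$ for all $y\in Y$. Thus $Y$ is an $n$-cluster.

If $g(a)\ne g(b)$, then for almost all $\bF$ some member of $Y_F$ separates $a$ from $b$, and so does the limit of these members. Hence $g$ factors through $Y$. By Lemma~\ref{L:cluster}(2), it factors through fewer than $k$ members of $\overline Y$. Since $Z$ is topologically closed and closed under the algebraic partial operations of arity at most $k$, we have $\overline Y\subseteq Z$ and $g\in Z$.

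By Theorem~\ref{T:factor}, $\Gamma_n^{2|A|+1}(Z|_F)=\Hom(\bF,\bA)$ for every $\bF$. So the family of all homomorphisms is admissible. Every $g\colon\bB\to\bA$ is the limit of its restrictions, and therefore lies in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:obstruction} gives (1)$\Rightarrow$(3). Assume (3). A dualizable finite algebra in a congruence-modular variety has a cube term \cite{Moore}, and the rest of (4) follows from Lemmas~\ref{L:linear}, \ref{L:split} and~\ref{L:sandwich}. Lemmas~\ref{L:duality} and~\ref{L:strong} give (4)$\Rightarrow$(2). Finally, (2)$\Rightarrow$(1) because strong dualities are full.
\end{proof}

It remains to reduce the upper inequality of \eqref{S} to a finite test.

\begin{lemma}\label{L:free}
Let the basic operations of $\bA$ have arity at most $r$, where $r\ge1$. If the free algebra of $\cV$ on $5r$ generators satisfies $[\alpha,\beta]\le\alpha'\vee\beta'$, then so does every member of $\cV$.
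\end{lemma}

\begin{proof}
Suppose that the inequality fails somewhere. Factoring out $\alpha'\vee\beta'$, we obtain Abelian congruences $\alpha,\beta$ whose join $\nu=\alpha\circ\beta$ is not Abelian. By \cite[Proposition~5.7]{FM}, a congruence $\nu$ is Abelian if and only if $d(y,z,z)=y$ for all $y\mathrel\nu z$, and $d$ commutes with each basic operation on triples $x_i\mathrel\nu y_i\mathrel\nu z_i$. So the failure is witnessed by at most $3r$ elements and $2r$ pairs from $\nu$. For each of these pairs add a middle element witnessing $\nu=\alpha\circ\beta$.

In the subalgebra generated by these at most $5r$ elements, the restrictions of $\alpha$ and $\beta$ are Abelian and their join is not. So the inequality fails there. Since it passes to quotients, it fails in the free algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:decide}]
We perform three tests. First we check for a cube term, which is decidable by \cite{KZ}. Next we check the upper inequality of \eqref{S} in the free algebra on $5r$ generators, a computable finite member of $\cQ$. Finally we check hypothesis (2) of Corollary~\ref{C:bounded}. This involves finitely many finite algebras, and membership of a finite algebra in $\cQ$ is decidable.

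If a test fails, then $\bA$ is not fully dualizable, by Theorem~\ref{T:main}. If all succeed, then $\bA$ is strongly dualizable, by Lemmas~\ref{L:free}, \ref{L:duality} and~\ref{L:strong}.
\end{proof}

\section{Examples}\label{S:example}

Condition \eqref{C} holds whenever the congruence lattice is a chain, since $\alpha\le\beta$ implies $\alpha'\le[\alpha,\beta]$. So the dualizable non-Abelian nilpotent expansion of $\ZZ_4$ found in \cite{BM} is strongly dualizable, although its variety is residually large. We now give a nilpotent algebra that behaves differently.

\begin{proof}[Proof of Theorem~\ref{T:example}]
Define $\chi\colon\ZZ_2\to\ZZ_3$ by $\chi(0)=1$ and $\chi(1)=-1$. Let $\bA$ be the group $\ZZ_3\times\ZZ_2\times\ZZ_2$ expanded by
\[
f(l,x,y)=(\chi(x)-\chi(y),\,0,\,0).
\]
Every polynomial of $\bA$ is the sum of an affine function of the $l$-components of its arguments, a function of their $x$-components, and a function of their $y$-components. It follows that the congruence $\mu$ given by $\ZZ_3\times0\times0$ is central. It also follows that the congruences $\alpha$ and $\beta$ given by $\ZZ_3\times\ZZ_2\times0$ and $\ZZ_3\times0\times\ZZ_2$ commute. The quotient $\bA/\mu$ is Abelian, because $f$ vanishes on it. As $f$ is not affine on the $\alpha$-block or the $\beta$-block of $0$, we have $\alpha'=\beta'=\mu$. So $\bA$ is nilpotent of class $2$ and violates \eqref{C}. By Theorem~\ref{T:obstruction}, it is not fully dualizable.

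We show that the ternary algebraic relations yield a duality. By (D1), it suffices to consider a finite $\bB\in\cQ$. As a group, $\bB=U\times V$ with $U$ a $\ZZ_3$-space and $V$ a $\ZZ_2$-space. The operation $f$ depends only on the $V$-component and takes values in $U$. The homomorphisms $\bB\to\bA$ are the triples $(\lambda,x,y)\in U^*\times V^*\times V^*$ such that
\[
\lambda\circ f=\chi\circ x-\chi\circ y\quad\text{on }V.
\]
They are the arrows of a groupoid on $V^*$, in which $(\lambda,x,y)$ and $(\lambda^*,y,z)$ compose to $(\lambda+\lambda^*,x,z)$. The loops at $x$ are the $(\lambda,x,x)$ with $\lambda$ in $\Lambda=\{\lambda\mid\lambda\circ f=0\}$.

Let $e\colon\Hom(\bB,\bA)\to A$ agree with an evaluation on any three points. The second component of $e(0,x,x)$ is additive in $x$, so it equals $x(v)$ for some $v\in V$. Comparing $(\lambda,x,y)$ with $(0,x,x)$ and $(0,y,y)$ gives
\[
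e(\lambda,x,y)=(\varepsilon(\lambda,x,y),\,x(v),\,y(v))
\]
for some function $\varepsilon$. In the same way, $\varepsilon$ is additive under composition of arrows, and $\varepsilon(\lambda,x,x)=\varepsilon(\lambda,0,0)$ for $\lambda\in\Lambda$.

In each component of the groupoid choose a base point $o$ and arrows $(\lambda_x,x,o)$, with $\lambda_o=0$. The functions $\chi\circ x$ are distinct characters of $V$, so they are linearly independent over $\ZZ_3$. Hence the $\lambda_x$, for $x$ not a base point, are linearly independent modulo $\Lambda$. So there is $u\in U$ with $\lambda_x(u)=\varepsilon(\lambda_x,x,o)$ for all $x$, and $\lambda(u)=\varepsilon(\lambda,0,0)$ for all $\lambda\in\Lambda$. The chosen arrows and the loops generate the groupoid. Therefore $\varepsilon(\lambda,x,y)=\lambda(u)$ for every arrow, and $e$ is evaluation at $(u,v)$.
\end{proof}

By Theorem~\ref{T:obstruction}, this algebra is not even a subalgebra of a fully dualizable algebra in a congruence-modular variety.

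\section{Problems}\label{S:problems}

Our results suggest the following questions.

\begin{problem}
Which finite algebras in congruence-modular varieties are dualizable although a subalgebra violates \eqref{C}? Is this decidable?
\end{problem}

By Theorem~\ref{T:main}, this is what remains of the dualizability problem for congruence-modular varieties. A cube term and the conclusion of Lemma~\ref{L:linear} are still necessary.

\begin{problem}
What is the complexity of deciding full dualizability in congruence-modular varieties?
\end{problem}

We have made no attempt to keep $N_1$ small.

\begin{problem}
Is there a finite loop that is dualizable but not fully dualizable?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BGS} W.~Bentz, P.~Gillibert and L.~Sequeira, \emph{Finite Abelian algebras are fully dualizable}, arXiv:1503.03981 (2015). Later version entitled \emph{Finite affine algebras are fully dualizable}.

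\bibitem{BM} W.~Bentz and P.~Mayr, \emph{Supernilpotence prevents dualizability}, J. Aust. Math. Soc. \textbf{96} (2014), 1--24.

\bibitem{CD98} D.~M. Clark and B.~A. Davey, \emph{Natural dualities for the working algebraist}, Cambridge University Press, 1998.

\bibitem{DHM} B.~A. Davey, L.~Heindorf and R.~McKenzie, \emph{Near unanimity: an obstacle to general duality theory}, Algebra Universalis \textbf{33} (1995), 428--439.

\bibitem{FM} R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular varieties}, Cambridge University Press, 1987.

\bibitem{Gil} P.~Gillibert, \emph{Finite Abelian algebras are dualizable}, arXiv:1503.02651.

\bibitem{HW} J.~Hyndman and R.~Willard, \emph{An algebra that is dualizable but not fully dualizable}, J. Pure Appl. Algebra \textbf{151} (2000), 31--42.

\bibitem{KZ} A.~Kazda and D.~Zhuk, \emph{Existence of cube terms in finite algebras}, Algebra Universalis \textbf{82} (2021); arXiv:1901.04975.

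\bibitem{KSpar} K.~A. Kearnes and \'A.~Szendrei, \emph{Clones of algebras with parallelogram terms}, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem{KS} K.~A. Kearnes and \'A.~Szendrei, \emph{Dualizable algebras with parallelogram terms}, Algebra Universalis \textbf{76} (2016); arXiv:1502.02192.

\bibitem{Moore} M.~Moore, \emph{Naturally dualizable algebras omitting types 1 and 5 have a cube term}, Algebra Universalis \textbf{75} (2016); arXiv:1403.7677.

\bibitem{Mo1} A.~Moorhead, \emph{Higher commutator theory for congruence modular varieties}, J. Algebra \textbf{513} (2018); arXiv:1610.07087.

\bibitem{Mo2} A.~Moorhead, \emph{Supernilpotent Taylor algebras are nilpotent}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:1906.09163.

\bibitem{Mo3} A.~Moorhead, \emph{Higher Kiss terms}, Internat. J. Algebra Comput. \textbf{32} (2022); arXiv:2006.06845.

\bibitem{Op} J.~Opr\v{s}al, \emph{A relational description of higher commutators in Mal'cev varieties}, Algebra Universalis \textbf{76} (2016); arXiv:1412.5776.

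\bibitem{St} A.~Stralka, \emph{A partially ordered space which is not a Priestley space}, Semigroup Forum \textbf{20} (1980), 293--297.

\end{thebibliography}

\end{document}
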